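\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{mathpazo}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sbar}{\overline{S}}
\setlist{itemsep=0.2em, topsep=0.4em}

\title{When Do Separable Preferences Add Up?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Debreu's theorem gives a separable preference an additive utility when every combination of coordinates is available. We determine all the open convex domains, in three or more dimensions, on which the theorem remains true. Separability always yields one additive function that correctly ranks any two bundles with a coordinate in common. That function correctly ranks all bundles, for every separable preference, exactly when the domain has no fork. A fork is a pair of bundles, different in every coordinate, such that a coin toss between them cannot be replaced by another lottery with the same marginals. Budget sets have forks, and products of convex sets have none. On every open convex domain, one further cancellation axiom restores additivity.

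\bigskip
\noindent\textit{Keywords:} separability, additive representation, conjoint measurement, restricted domains, cancellation.
\end{abstract}

\section{Introduction}\label{sec:intro}

Economists routinely write utility as a sum. A saver adds utilities across dates, an investor across states, and a planner across people. The usual justification is separability: a coordinate on which two bundles agree has no bearing on how they are ranked. With three or more coordinates, a continuous and monotone preference is separable if and only if it has an additive representation \citep{debreu1960}.

That theorem assumes that the domain is a product of intervals, and many domains are not. A budget excludes some combinations of goods, a technology excludes some combinations of outputs, and rank-dependent models impose separability only among bundles whose coordinates are in the same order. On such sets the theorem can fail \citep{segal1992,wakker1993,chateauneufwakker1993}. The known repairs either treat a domain of one special shape or assume that the indifference sets of the preference are connected. They leave open a basic question. On which domains is separability, with nothing added, enough for additivity?

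We answer this question for open convex domains. Call a bundle a \emph{hybrid} of two bundles $p$ and $q$ if each of its coordinates is taken from one of them. A coin toss between $p$ and $q$ can usually be imitated, coordinate by coordinate, by a lottery over other hybrids. It cannot be imitated when too many of those hybrids are out of reach, and if $p$ and $q$ differ in every coordinate we then call them a \emph{fork}. Debreu's theorem holds on a domain if and only if the domain has no fork, at its top or at its bottom. The criterion mentions no preference and can be checked from the constraints that define the domain.

\subsection{An example}\label{sec:example}

A consumer buys positive amounts of three goods, each with price one, and spends less than $37$. Let $p=(24,6,6)$ and $q=(12,12,12)$, which both cost $36$. Their other six hybrids cost $24$, $30$, $42$ or $48$. Write $d_i(t)$ for the distance from $t$ to the nearer of $p_i$ and $q_i$, and let
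\[
U(x)=\sum_{i=1}^3\Bigl[x_i-\tfrac12\,d_i(x_i)\Bigr].
\]
Each term is continuous and strictly increasing, and $U(p)=U(q)=36$.

Consider the affordable bundles with $U(x)>35.5$. Such a bundle costs more than $35.5$ and has $\sum_id_i(x_i)<3$. Its nearest hybrid therefore costs between $32.5$ and $40$, and so is $p$ or $q$. These bundles thus form two groups, a group $A$ around $p$ and a group $B$ around $q$. Every coordinate of a bundle is less than $3$ away from that of the center of its group, so no bundle in $A$ has a coordinate in common with a bundle in $B$.

Now give the consumer the utility
\[
V(x)=\begin{cases}U(x)+\bigl[U(x)-35.5\bigr]&\text{if }x\in A,\\ U(x)&\text{otherwise.}\end{cases}
\]
This utility is continuous and strictly increasing. It departs from the ranking given by $U$ only when one bundle is in $A$ and the other is in $B$. Separability concerns only bundles with a common coordinate, so the consumer's preference is separable.

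It is not additive. The consumer has
\[
(24,6,2)\sim(20,12,2)\qquad\text{and}\qquad(20,2,6)\sim(12,2,12).
\]
If $w_1+w_2+w_3$ represented the preference, these indifferences would give
\[
w_1(24)+w_2(6)=w_1(20)+w_2(12)\qquad\text{and}\qquad w_1(20)+w_3(6)=w_1(12)+w_3(12).
\]
Adding the two equations gives $p\sim q$, whereas $V(p)=36.5$ and $V(q)=36$.

Without the budget, separability would have turned the two indifferences into $p\sim(20,12,6)\sim q$. But the bundle in the middle costs $38$. The obstacle can also be seen without any preference. A lottery over hybrids with the same marginals as the coin toss between $p$ and $q$ costs $36$ on average. Unless it is that coin toss, it must sometimes cost at least $42$. So $p$ and $q$ are a fork.

\subsection{Results}\label{sec:results}

Theorem~\ref{thm:structure} describes every separable preference on an open convex domain. Debreu's theorem applies in each small box and fixes an additive utility there up to scale and origin. Convexity lets these local utilities be joined into one additive function. That function then ranks correctly any two bundles that share a coordinate, however far apart they are. The last step matters because such bundles may lie on different connected pieces of an indifference set, where local arguments do not reach.

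Theorem~\ref{thm:criterion} is the characterization. Every fork supports a construction like the one in the example. Conversely, whenever some separable preference fails to be additive, however irregular its indifference sets, two extreme points of the domain's closure form a fork.

Proposition~\ref{prop:domains} applies the criterion. Debreu's theorem fails on every budget set and on every bounded convex domain with a smooth boundary. It holds on every product of two convex domains, whatever constraints operate inside each factor. With three coordinates, it holds exactly when any two maximal bundles share a coordinate and any two minimal bundles do too. Proposition~\ref{prop:axiom} covers the domains with forks, where adding the Reidemeister condition gives a necessary and sufficient set of axioms.

Our results concern domains that are open and convex, which we characterize completely. We do not settle the corresponding question for nonconvex domains. All proofs are in Appendix~\ref{app:proofs}.

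\subsection{Related literature}\label{sec:lit}

Additive representation on full products is developed by \citet{debreu1960}, \citet{gorman1968}, \citet{klst1971} and \citet{wakker1989}. On arbitrary subsets, additivity is characterized by infinite families of cancellation conditions \citep{scott1964,jaffray1974}. Those results ask which preferences are additive. We ask when the single condition of separability implies all the others.

The closest work is by \citet{segal1992}, \citet{wakker1993} and \citet{chateauneufwakker1993}. \citet{wakker1993} describes the difficulties that arise on subsets and obtains representations on rank-ordered sets. \citet{segal1992} and \citet{chateauneufwakker1993} obtain them when the domain, its sections at fixed values of a coordinate, and the indifference sets are connected. Two of our ideas come from these papers: building a global function from local applications of Debreu's theorem, and exploiting a disconnected indifference set to defeat additivity. On a convex domain their assumptions on the domain hold automatically, but the assumption on indifference sets need not. We replace it with a weaker condition, and we determine exactly when it can be dropped. To our knowledge, no necessary and sufficient condition on the domain was known, even for convex polytopes in $\R^3$.

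Lotteries with equal marginals are the standard test of additivity for expected utility \citep{fishburn1967}, and the link between additive functions and objects determined by their marginals is familiar from tomography \citep{flrs1990}. Our preferences are ordinal and involve no risk. Lotteries enter only as a description of the shape of the domain.

\section{Model}\label{sec:model}

There are $n\geq3$ coordinates. A \emph{domain} is a nonempty open convex set $S\subseteq\R^n$, possibly unbounded, whose elements we call \emph{bundles}. Its projection on coordinate $i$ is an open interval $S_i$. A \emph{box} is a product of $n$ nonempty open intervals. Two bundles $x$ and $y$ \emph{share a coordinate} if $x_i=y_i$ for some $i$, and $x\geq y$ means that $x_i\geq y_i$ for all $i$.

A \emph{preference} is a complete and transitive relation $\succsim$ on $S$. We call it \emph{admissible} if it has the following three properties.

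\begin{assumption}\label{ass:main}
(i) Continuity: for each $x\in S$, the sets $\{y:y\succsim x\}$ and $\{y:x\succsim y\}$ are closed in $S$. (ii) Monotonicity: if $x\geq y$ and $x\neq y$, then $x\succ y$. (iii) Separability: if $x_i=y_i$, and $x',y'\in S$ are obtained from $x,y\in S$ by replacing this common coordinate with another common value, then $x\succsim y$ if and only if $x'\succsim y'$.\footnote{One might allow several common coordinates to be replaced at once. The two definitions are equivalent on a box, and Theorem~\ref{thm:structure}(b) shows that, given (i) and (ii), they are equivalent on every domain.}
\end{assumption}

A function $U:S\to\R$ is \emph{additive} if $U(x)=\sum_iu_i(x_i)$, where each $u_i:S_i\to\R$ is continuous and strictly increasing. A preference is additive if an additive function represents it.\footnote{Allowing discontinuous summands would change nothing, since an additive representation of a continuous preference on a box is automatically continuous \citep{wakker1988}.} Every additive preference is admissible. We use the converse for boxes in the following form \citep{debreu1960,wakker1989}.

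\paragraph{Debreu's theorem.} \emph{An admissible preference on a box in $\R^n$, $n\geq3$, is additive. Any two additive functions that represent it are related by a positive affine transformation, $U'=\lambda U+\beta$ with $\lambda>0$.}

\section{What separability implies}\label{sec:structure}

A set $T\subseteq S$ is \emph{linked} if any two of its bundles are joined by a finite sequence in $T$ in which consecutive bundles share a coordinate. A \emph{split} of $T$ is a partition into two nonempty parts such that no bundle in one part shares a coordinate with a bundle in the other. A set is linked exactly when it has no split. In the example, $A$ and $B$ are a split of $\{U>35.5\}$.

\begin{theorem}\label{thm:structure}
Let $\succsim$ be an admissible preference on a domain $S$.
\begin{enumerate}[label=(\alph*)]
\item Some additive function $U$ represents $\succsim$ on every box contained in $S$. It is unique up to a positive affine transformation.
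\item If $x,y\in S$ share a coordinate, then $x\succsim y$ if and only if $U(x)\geq U(y)$.
\item The function $U$ represents $\succsim$ on all of $S$ if every indifference set of $\succsim$ is linked. It also does so if the sets $\{U>c\}$ and $\{U<c\}$ are linked for every $c\in\R$.
\end{enumerate}
\end{theorem}

\noindent By part (a), there is only one candidate for an additive representation. By part (b), the candidate can err only on pairs of bundles that differ in every coordinate. Nothing more can be extracted from separability, since any preference that agrees with an additive function on pairs that share a coordinate is separable.

The idea behind part (b) is to use the shared coordinate as a measuring rod. Take two indifferent bundles with the same $i$th coordinate, and raise that coordinate in both. They remain indifferent, and $U$ rises by the same amount at each. So a given improvement in preference is worth the same number of units of $U$ at both places. Adding up these increments along the segment between two bundles converts the ordinal ranking into differences in $U$.

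Part (c) weakens the connectedness assumed in earlier work. A connected indifference set is linked, but a linked set may have many pieces. For instance, let $S=\{x\in(0,1)^3:x_1+x_2<1\}$ and $U(x)=x_1^2+x_2^2+x_3$. The set $\{U=7/4\}$ has a piece on each side of the plane $x_1=x_2$ and does not meet that plane. The pieces are nevertheless linked through the third coordinate.

\section{When separability is enough}\label{sec:criterion}

Let $\Sbar$ be the closure of $S$ in the compact cube $[-\infty,\infty]^n$. For a bounded domain this is the ordinary closure. A point $p\in\Sbar$ is \emph{maximal} if no other point of $\Sbar$ satisfies $x\geq p$, and \emph{minimal} points are defined symmetrically.

Take $p,q\in\Sbar$ with $p_i\neq q_i$ for every $i$. A \emph{hybrid} of $p$ and $q$ is a point $z$ with $z_i\in\{p_i,q_i\}$ for every $i$. It is \emph{attainable} if $z\leq x$ for some $x\in\Sbar$. A lottery over hybrids is \emph{balanced} if, for each $i$, it gives $z_i=p_i$ with probability one half. The coin toss between $p$ and $q$ is balanced. The pair $p,q$ is an \emph{upper fork} of $S$ if this coin toss is the only balanced lottery over attainable hybrids. The pair is a \emph{lower fork} if $-p,-q$ is an upper fork of $-S$, and a \emph{fork} is a fork of either kind.

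\begin{theorem}\label{thm:criterion}
For every domain $S$, the following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item Every admissible preference on $S$ is additive.
\item For every additive function $U$ on $S$ and every $c\in\R$, the sets $\{U>c\}$ and $\{U<c\}$ are linked.
\item The domain $S$ has no fork.
\end{enumerate}
Moreover, a domain with an upper fork has one that consists of maximal points, and a domain with a lower fork has one that consists of minimal points.
\end{theorem}

\noindent The equivalence of (a) and (b) generalizes the example. If the bundles above some level of $U$ are split, utility can be stretched on one part without touching any comparison that separability constrains. If no contour set is split, Theorem~\ref{thm:structure} leaves no such freedom.

The equivalence of (b) and (c) reduces a statement about all additive functions to one about two points. An additive function has the same expectation under all balanced lotteries. If $p$ and $q$ both maximize it, then so does every hybrid used by a balanced lottery over attainable hybrids, and any such hybrid other than $p$ and $q$ links them. If the coin toss is the only such lottery, a separating hyperplane supplies an additive function that is high only near $p$ and near $q$. The remaining work is to turn an arbitrary split into two tied maximizers. We do this by flattening the function above the best point of the worse part until the two parts are equally good.

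\section{Three kinds of domain}\label{sec:domains}

In the common cases, forks can be found or excluded by inspection.

\begin{proposition}\label{prop:domains}
Let $S$ be a domain.
\begin{enumerate}[label=(\alph*)]
\item Suppose that near some boundary point the boundary of $S$ is a continuously differentiable hypersurface whose outward normal has only positive components. Then some admissible preference on $S$ is not additive.
\item Suppose that $S=S'\times S''$ for a partition of the coordinates into two nonempty groups, or that any two bundles have a common upper bound and a common lower bound in $S$. Then every admissible preference on $S$ is additive.
\item Let $n=3$. Every admissible preference on $S$ is additive if and only if any two maximal points of $\Sbar$ share a coordinate and any two minimal points of $\Sbar$ share a coordinate.
\end{enumerate}
\end{proposition}

\paragraph{A single frontier.} Part (a) covers every budget set with positive prices, every production set whose frontier has a smooth part on which all outputs trade off, and every bounded domain with a smooth boundary. On such a frontier one can give up some of the first good and gain a little of every other, and the two bundles involved form a fork. The failure in the example therefore occurs at all prices and incomes, and with any number of goods from three on.

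\paragraph{Separate constraints.} Part (b) shows how little it takes to remove the forks. A consumer with two separate budgets, each covering at least two goods, has many maximal bundles that differ in every coordinate. None of these pairs is a fork, because the two budgets can be recombined. Likewise, appending to any domain one coordinate that varies freely over an interval makes Debreu's theorem true. The second condition in part (b) covers the rank-ordered cones $\{x:x_1>\dots>x_n\}$, for which the conclusion is due to \citet{wakker1993}.

\paragraph{Overlapping constraints.} A domain without forks need not satisfy either condition of part (b). Consider
\[
S=\bigl\{(x,y)\in(0,1)^3\times(0,1)^3:\ x_1+x_2+x_3<1,\ \ x_i+y_i<5/3\ \text{ for }i=1,2,3\bigr\}.
\]
Its constraints tie all six coordinates together. At a maximal point, $y_i=1$ unless $x_i>2/3$, which can happen for at most one $i$. Any two maximal points therefore agree in some $y_i$, and the origin is the only minimal point. By Theorem~\ref{thm:criterion}, every admissible preference on this domain is additive.

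\section{An axiom for domains with forks}\label{sec:axiom}

On a domain with a fork, an additive representation needs an axiom that constrains bundles with no coordinate in common. A classical one suffices \citep[see][]{klst1971,wakker1989}. A preference satisfies the \emph{Reidemeister condition} if the following holds whenever all the bundles involved lie in $S$. Let $x\sim y$. Let $x'\sim y'$ be obtained from $x$ and $y$ by changing only coordinate $i$, and let $x''\sim y''$ be obtained by changing only coordinate $j\neq i$. Then the two bundles obtained by making both changes are indifferent.

\begin{proposition}\label{prop:axiom}
On every domain, an admissible preference is additive if and only if it satisfies the Reidemeister condition.
\end{proposition}

\noindent The condition forces the units of $U$ at any two indifferent bundles to be proportional, and a connected domain leaves room for only one constant of proportionality. On a product of intervals with $n\geq3$, the condition is redundant. Theorem~\ref{thm:criterion} identifies the domains on which it is redundant as exactly those without a fork.

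\section{Conclusion}\label{sec:conclusion}

Separable preferences on an open convex domain always add up across bundles that have something in common. They all add up everywhere exactly when the domain has no fork. The distinction is not between regular and irregular sets, since the budget set falls on the wrong side of it and many more complicated polytopes fall on the right side. A modeler who assumes separability only among affordable bundles is therefore not entitled to an additive utility. Either a freely varying coordinate or the Reidemeister condition is enough to recover one.

Convexity is used to join local representations and to keep the sections of the domain connected. Without it, both steps can fail for reasons unrelated to forks, and a characterization of all open domains remains to be found.

\appendix
\section{Proofs}\label{app:proofs}

Two functions are \emph{affinely related} on a set if one is a positive affine transformation of the other there. A function is \emph{nowhere constant} if it is constant on no nonempty open set. We use four standard facts.

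\emph{Fact 1. An admissible preference has a continuous utility $V$} \citep{debreu1954}. If an additive function $U$ represents the preference on a box $R\subseteq S$, then $U=\psi_R\circ V$ on $R$, where $\psi_R$ is an increasing bijection from $V(R)$ to $U(R)$. Both sets are open intervals, by continuity and monotonicity, so $\psi_R$ is continuous.

\emph{Fact 2. If two nowhere constant functions on a connected open set are affinely related near each point, they are affinely related on the whole set.} Indeed, the coefficients are determined near each point and are locally constant.

\emph{Fact 3. Let an open convex set $X$ be covered by open convex sets $X_k$, each carrying a continuous, nowhere constant function $f_k$. Let $G$ be the group of translations of $\R$ or the group of positive affine maps. If $f_k$ and $f_l$ are related by an element of $G$ on each nonempty $X_k\cap X_l$, then some function $f$ on $X$ is related to every $f_k$ on $X_k$ by an element of $G$.} The germs of the functions $g\circ f_k$, $g\in G$, form a covering space of $X$, with one sheet over $X_k$ for each $g$. Since $X$ is simply connected, the covering has a section.

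\emph{Fact 4. The two parts of a split of an open set $T$ are open, so every connected subset of $T$ lies in one of them.} Any two points of a box share a coordinate with a third point of the box. A box inside $T$ is therefore linked and lies in one part.

\subsection*{Joining local representations}

\begin{lemma}\label{lem:glue}
Every admissible preference is represented on all boxes in $S$ by one additive function $U$, which is unique up to a positive affine transformation.
\end{lemma}

\begin{proof}
By Debreu's theorem, each box $R\subseteq S$ carries an additive representation. A nonempty intersection of two boxes is a box, so two of these representations are affinely related where both are defined. Fact~3 gives a function $U$ on $S$ whose restriction to each box $R$ is an additive representation, say $\sum_iu_i^R(x_i)$.

It remains to show that $U$ is additive on $S$. Fix $i$ and $t\in S_i$. For $x\in S$ with $x_i=t$, consider the germ at $t$ of the function $r\mapsto U(r,x_{-i})-U(x)$. If $x\in R$, this is the germ of $u_i^R-u_i^R(t)$. The germ is thus locally constant in $x$ on the section $\{x\in S:x_i=t\}$. The section is convex, so the germ depends only on $t$.

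Consequently, for any two boxes $R,R'\subseteq S$, the difference $u_i^R-u_i^{R'}$ is locally constant, and hence constant, on the interval where both functions are defined. Fact~3, applied on $S_i$ with translations, gives a continuous and strictly increasing $u_i$ that differs from each $u_i^R$ by a constant. Then $U-\sum_iu_i$ is constant on each box, and so on $S$. Uniqueness follows from the uniqueness in Debreu's theorem and Fact~2.
\end{proof}

\begin{lemma}\label{lem:section}
With $U$ as in Lemma~\ref{lem:glue}, if $x$ and $y$ share a coordinate, then $x\succsim y$ if and only if $U(x)\geq U(y)$.
\end{lemma}

\begin{proof}
Let $x_i=y_i=t$. The segment from $x$ to $y$ lies in $S$, and all its points have $i$th coordinate $t$. Divide it into consecutive closed segments $\Gamma_1,\dots,\Gamma_m$, with $\Gamma_k$ inside a box $R_k\subseteq S$. Write $\psi_k=\psi_{R_k}$ and $J_k=V(\Gamma_k)$, which is a compact interval.

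\emph{Step 1: $\psi_k-\psi_l$ is constant on $J_k\cap J_l$.} Let $v\in J_k\cap J_l$, and choose $a\in\Gamma_k$ and $b\in\Gamma_l$ with $V(a)=V(b)=v$. For small $|s|$, let $a^s\in R_k$ and $b^s\in R_l$ be obtained by replacing the $i$th coordinate with $u_i^{-1}(u_i(t)+s)$. Separability gives $a^s\sim b^s$. Their common utility $F(s)=V(a^s)=V(b^s)$ is continuous and strictly increasing in $s$, so its values fill a neighborhood of $v$. Moreover,
\[
\psi_k(F(s))=U(a)+s\qquad\text{and}\qquad\psi_l(F(s))=U(b)+s.
\]
Hence $\psi_k-\psi_l$ is constant near $v$. Since $J_k\cap J_l$ is an interval, the difference is constant on it.

\emph{Step 2: one transformation serves the whole segment.} The union $J$ of the intervals $J_k$ is a compact interval. Cut it at all their endpoints. Each piece lies in some $J_k$, and by Step~1 the restriction of $\psi_k$ to the piece does not depend, up to a constant, on which such $k$ is chosen. Choosing the constants from left to right gives a continuous and strictly increasing $\Psi$ on $J$ such that $\Psi-\psi_k$ is constant on each $J_k$. (If $J$ is a point, take $\Psi=0$.) Then $U-\Psi\circ V$ is constant on each $\Gamma_k$, and so on the whole segment. Therefore $U(x)-U(y)=\Psi(V(x))-\Psi(V(y))$.
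\end{proof}

\begin{lemma}\label{lem:level}
Let $U$ be additive on $S$. If $\{U>c\}$ and $\{U<c\}$ are linked, then so is $L=\{U=c\}$.
\end{lemma}

\begin{proof}
Suppose that $L$ has a split $L_1,L_2$.

\emph{Step 1: $L_1$ and $L_2$ are closed in $S$.} Let $x\in L$, and let $y\in L$ be close to $x$. Let $z$ be obtained from $x$ by setting $z_2=y_2$ and choosing $z_3$ so that $u_2(z_2)+u_3(z_3)=u_2(x_2)+u_3(x_3)$. When $y$ is close enough, $z$ exists and lies in $L$. It shares its first coordinate with $x$ and its second with $y$, so $x$ and $y$ lie in the same part. Both parts are thus open in $L$, hence closed in $L$, and $L$ is closed in $S$.

\emph{Step 2: a decomposition.} The open sets $S\setminus L_1$ and $S\setminus L_2$ cover $S$, and their intersection is $S\setminus L$. The indicator $\chi$ of $\{U>c\}$ is locally constant on this intersection. Since $H^1(S;\R)=0$, the Mayer--Vietoris sequence gives locally constant functions $\alpha$ on $S\setminus L_1$ and $\beta$ on $S\setminus L_2$ with $\chi=\alpha+\beta$ on $S\setminus L$.

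\emph{Step 3: the contradiction.} Let $x$ and $y$ lie in $\{U>c\}$ and share a coordinate. All points of the segment between them share that coordinate, so the segment misses $L_1$ or misses $L_2$. In the first case $\alpha(x)=\alpha(y)$, and in the second $\beta(x)=\beta(y)$. Since $\alpha+\beta=1$ at both points, both equalities hold in either case. Because $\{U>c\}$ is linked, $\alpha$ and $\beta$ take constant values $\alpha^+$ and $\beta^+$ on it, with $\alpha^++\beta^+=1$. In the same way they take constant values on $\{U<c\}$, with $\alpha^-+\beta^-=0$.

Every neighborhood of a point of $L$ meets both $\{U>c\}$ and $\{U<c\}$. The function $\alpha$ is constant near a point of $L_2$, so $\alpha^+=\alpha^-$. The function $\beta$ is constant near a point of $L_1$, so $\beta^+=\beta^-$. These equalities contradict the two sums.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:structure}}

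\begin{proof}
Parts (a) and (b) are Lemmas~\ref{lem:glue} and~\ref{lem:section}. For part (c), suppose first that every indifference set is linked. By part (b), $U$ is constant on each of them, so $U=\psi\circ V$ for a function $\psi$ on the interval $V(S)$. On each open interval $V(R)$, this function equals $\psi_R$. It is therefore strictly increasing near every point, and so on all of $V(S)$.

Suppose next that all the sets $\{U>c\}$ and $\{U<c\}$ are linked. By Lemma~\ref{lem:level}, every level set of $U$ is linked, and by part (b), $V$ is constant on it. So $V=\varphi\circ U$, where $\varphi$ equals $\psi_R^{-1}$ on each $U(R)$ and is again strictly increasing.
\end{proof}

\subsection*{Splits and forks}

\begin{lemma}\label{lem:stretch}
If $U$ is additive and $\{U>c\}$ has a split $A,B$, then some admissible preference on $S$ is not additive.
\end{lemma}

\begin{proof}
Let $V=2U-c$ on $A$ and $V=U$ elsewhere. By Fact~4, $A$ and $B$ are open, so $U=c$ on the boundary of $A$ in $S$ and $V$ is continuous.

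\emph{Monotonicity.} Let $x\geq y$ and $x\neq y$. If $y\notin A$, then $V(x)\geq U(x)>U(y)=V(y)$. If $y\in A$, the segment from $y$ to $x$ lies in $\{U>c\}$, so $x\in A$ and again $V(x)>V(y)$.

\emph{Separability.} On $S\setminus A$ we have $V=U$, and on $S\setminus B$ we have $V=U+\max\{U-c,0\}$. So $V$ and $U$ rank the bundles within each of these two sets alike. Two bundles that share a coordinate lie together in one of the sets. They are therefore ranked by $U$, and the preference is separable.

\emph{No additive representation.} For a box $R\subseteq S$, the set $R\cap\{U>c\}$ is connected, since any two of its points are joined within it by segments to their coordinatewise maximum. Thus $R$ misses $A$ or misses $B$, and $U$ represents the preference on $R$. By the uniqueness in Lemma~\ref{lem:glue}, the preference is additive only if $U$ represents it on $S$. But a segment from a point of $A$ to a point of $B$ must leave $\{U>c\}$. So $U$ takes every value slightly above $c$ on $A$, and also on $B$. Bundles $x\in A$ and $y\in B$ with $U(x)=U(y)$ then have $V(x)>V(y)$.
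\end{proof}

For $p,q\in\Sbar$ that differ in every coordinate, write $\ell_i=\min\{p_i,q_i\}$ and $h_i=\max\{p_i,q_i\}$. Given weights $w_1,\dots,w_n$, the \emph{score} of a hybrid $z$ is the sum of $w_i$ over the coordinates with $z_i=h_i$.

\begin{lemma}\label{lem:weights}
The pair $p,q$ is an upper fork if and only if, for some positive weights, $p$ and $q$ have the same score and every other attainable hybrid has a lower score.
\end{lemma}

\begin{proof}
All balanced lotteries have the same expected score. If such weights exist, a balanced lottery over attainable hybrids can therefore use only $p$ and $q$, and it is the coin toss.

Conversely, encode each hybrid by the vector in $\{0,1\}^n$ that marks its high coordinates, and let $P$ be the convex hull of the attainable hybrids. Balanced lotteries over attainable hybrids are the representations of the center $(\frac12,\dots,\frac12)$ as a convex combination of vertices of $P$. The vertices that occur in some such representation are those of the smallest face of $P$ that contains the center. For a fork, this face has the vertices $p$ and $q$, so some linear functional $w$ is maximized on $P$ exactly on the segment between them. For each $i$, one of $p$ and $q$ is high in coordinate $i$. Lowering that coordinate gives an attainable hybrid other than $p$ and $q$, so $w_i>0$.
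\end{proof}

\begin{lemma}\label{lem:forksplit}
If $S$ has an upper fork, then $\{U>c\}$ has a split for some additive $U$ and some $c$.
\end{lemma}

\begin{proof}
Take weights as in Lemma~\ref{lem:weights}, and let $W$ be the common score of $p$ and $q$, so that $\sum_iw_i=2W$. Choose $\delta\in(0,W/3]$ such that every other attainable hybrid has a score of at most $W-3\delta$.

\emph{Step 1: thresholds.} Choose real numbers $b_i\in(\ell_i,h_i)$ and $a_i<\ell_i$, except that $a_i=-\infty$ if $\ell_i=-\infty$. For $x\in S$, let $z(x)$ be the hybrid that is high exactly where $x_i>b_i$. We claim that the thresholds can be chosen so that $z(x)$ is attainable whenever $x\in S$ and $x_i>a_i$ for all $i$. Otherwise, letting $a_i\to\ell_i$ and $b_i\to h_i$ would give a sequence of counterexamples $x^k$. Along a subsequence, the unattainable hybrid $z(x^k)$ is a fixed $z$, and $x^k$ converges to some $x\in\Sbar$. Then $x\geq z$, a contradiction.

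\emph{Step 2: the function.} Choose $a_i'\in(a_i,\ell_i)$ and $b_i'\in(b_i,h_i)$. Let $v_i$ equal $-2W$ up to $a_i$, equal $0$ on $[a_i',b_i]$, equal $w_i$ from $b_i'$ on, and be linear in between. When $\ell_i=-\infty$, let $v_i$ equal $0$ all the way up to $b_i$. Write $U_0(x)=\sum_iv_i(x_i)$.

If some $x_i\leq a_i$, then $U_0(x)<0\leq W-3\delta$. Otherwise $U_0(x)$ is at most the score of the attainable hybrid $z(x)$. Hence $U_0(x)>W-3\delta$ implies that $z(x)\in\{p,q\}$. Bundles close to $p$ have $U_0(x)=W$ and $z(x)=p$, and likewise for $q$.

Let $U(x)=U_0(x)+\eta\sum_i\arctan x_i$, with $\eta>0$ so small that $|U-U_0|<\delta$. Then $U$ is additive. On $\{U>W-2\delta\}$, the hybrid $z(x)$ takes both of the values $p$ and $q$ and no others. A bundle with $z(x)=p$ and a bundle with $z(x)=q$ lie on opposite sides of $b_i$ in every coordinate $i$, so this is a split.
\end{proof}

\begin{lemma}\label{lem:splitfork}
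If $U$ is additive and $\{U>c\}$ has a split $A,B$, then $S$ has an upper fork that consists of maximal points.
\end{lemma}

\begin{proof}
\emph{Step 1: we may assume that every $u_i$ is bounded.} Fix $x^A\in A$ and $x^B\in B$, and choose $t_i\in S_i$ above both $x^A_i$ and $x^B_i$. Above $t_i$, replace $u_i$ by $u_i(t_i)+\arctan(u_i-u_i(t_i))$. This does not raise $U$, and all the summands now have a common upper bound $C$. Next choose $M$ so large that $-M+(n-1)C\leq c$ and that $u_i(x^A_i),u_i(x^B_i)>-M$ for all $i$. Where $u_i<-M$, replace it by $-M+\arctan(u_i+M)$. At any bundle affected by this second change, the new function is at most $c$.

The new function is additive and has bounded summands. Its set $\{U>c\}$ lies within the old one and contains $x^A$ and $x^B$, so it inherits a split, which we again call $A,B$. Each $u_i$ now extends to a continuous and strictly increasing function on the closure of $S_i$ in $[-\infty,\infty]$. Thus $U$ extends continuously to the product of these closures, which contains $\Sbar$.

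\emph{Step 2: the split extends to $\Sbar$.} Let $x\in\Sbar$ have $U(x)>c$. It has a neighborhood $N_x$ in $[-\infty,\infty]^n$, a product of relatively open intervals, such that $U>c$ on $N_x\cap\Sbar$. The set $N_x\cap S$ is nonempty and convex, so by Fact~4 it lies in $A$ or in $B$. This divides $\{x\in\Sbar:U(x)>c\}$ into two sets $\hat A\supseteq A$ and $\hat B\supseteq B$, both open in $\Sbar$.

We claim that no $x\in\hat A$ shares a coordinate with any $y\in\hat B$. Suppose that $x_i=y_i=t$. The projections of $N_x\cap S$ and $N_y\cap S$ on coordinate $i$ are intervals with $t$ in their closures, and it suffices to show that they meet. If $t$ is infinite, they do, because both are unbounded in the same direction. If $t$ is finite, choose $o\in S$ with $o_i\neq t$ and a sequence $x^k\in S$ that converges to $x$. For each sufficiently small $\varepsilon>0$, the bundles $(1-\varepsilon)x^k+\varepsilon o$ eventually lie in $N_x\cap S$, and their $i$th coordinates converge to $t+\varepsilon(o_i-t)$. So the projection of $N_x\cap S$ contains the open interval between $t$ and $t+\varepsilon(o_i-t)$. The same holds for $N_y$, and the claim follows.

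We also claim that $x\geq y$ is impossible when one of the two points is in $\hat A$ and the other is in $\hat B$. Take sequences $x^k\to x$ and $y^k\to y$ in $S$. On the segment from $x^k$ to $y^k$, the function $U$ is at least its value at their coordinatewise minimum, and this value tends to $U(y)>c$. For large $k$, the segment would join $A$ to $B$ within $\{U>c\}$, contrary to Fact~4.

\emph{Step 3: making the two parts equally good.} For $c'>c$, the sets $\hat A\cap\{U\geq c'\}$ and $\hat B\cap\{U\geq c'\}$ are compact, so $U$ attains a maximum on $\hat A$ and on $\hat B$. Relabel the parts so that the maximum on $\hat A$ is at least the maximum $m$ on $\hat B$, and let $q\in\hat B$ have $U(q)=m$. For $s\in[0,1]$, define
\[
U_s(x)=U(x)-(1-s)\sum_i\max\{u_i(x_i)-u_i(q_i),\,0\}.
\]
Then $U_s\leq U$ and $U_s(q)=m$. For $s>0$, the function $U_s$ is a sum of strictly increasing functions of the separate coordinates.

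The set $A^*=\{x\in\hat A:U(x)\geq m\}$ is nonempty and compact, so $g(s)=\max_{x\in A^*}U_s(x)$ is continuous. We have $g(1)\geq m$. On the other hand, $U_0(x)=\sum_i\min\{u_i(x_i),u_i(q_i)\}$ is less than $m$ unless $x\geq q$, so Step~2 gives $g(0)<m$. Choose $s\in(0,1]$ with $g(s)=m$, and $p\in A^*$ with $U_s(p)=m$. Outside $A^*$ we have $U_s\leq U\leq m$ on $\Sbar$. Hence $p$ and $q$ both maximize $U_s$ on $\Sbar$, and every maximizer lies in $\hat A\cup\hat B$, because it has $U\geq m>c$.

\emph{Step 4: the fork.} The points $p$ and $q$ are maximal, because $U_s$ is strictly increasing, and they differ in every coordinate by Step~2. Let $w_i>0$ be the increase in the $i$th summand of $U_s$ from $\ell_i$ to $h_i$. On hybrids, $U_s$ equals the score plus a constant, so $p$ and $q$ have the same score.

Let $z$ be any other attainable hybrid, with $z\leq x$ and $x\in\Sbar$. Then $U_s(z)\leq U_s(x)\leq m$. If $U_s(z)=m$, then $z=x$ is a maximizer and lies in $\hat A$ or in $\hat B$. But $z$ shares a coordinate with $p\in\hat A$ and another with $q\in\hat B$, which Step~2 forbids. So $z$ has a lower score, and Lemma~\ref{lem:weights} shows that $p,q$ is an upper fork.
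\end{proof}

\subsection*{Proof of Theorem~\ref{thm:criterion}}

\begin{proof}
Reflection exchanges the top of a domain with its bottom. A preference $\succsim$ on $S$ corresponds to the preference on $-S$ that ranks $-y$ weakly above $-x$ when $x\succsim y$, and this correspondence preserves admissibility and additivity. An additive function $U$ corresponds to $x\mapsto-U(-x)$, and $\{U<c\}$ corresponds to the set on which the new function exceeds $-c$. Lemmas~\ref{lem:stretch}, \ref{lem:forksplit} and~\ref{lem:splitfork} therefore also hold with $\{U<c\}$, lower forks and minimal points.

Statement (b) implies (a) by Theorem~\ref{thm:structure}(c), and (a) implies (b) by Lemma~\ref{lem:stretch}. Statement (b) implies (c) by Lemma~\ref{lem:forksplit}, and (c) implies (b) by Lemma~\ref{lem:splitfork}. Applying Lemma~\ref{lem:forksplit} and then Lemma~\ref{lem:splitfork} proves the last assertion.
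\end{proof}

\subsection*{Proof of Proposition~\ref{prop:domains}}

\begin{proof}
We start with an observation. If $p\in\Sbar$ is maximal and $q\in\Sbar$ has $q_i<p_i$ for one $i$ and $q_j>p_j$ for all $j\neq i$, then $p,q$ is an upper fork. Indeed, a hybrid that is high in coordinate $i$ is at least $p$, so the only attainable one is $p$ itself. A balanced lottery over attainable hybrids must therefore put probability one half on $p$. Since $p$ is low in every other coordinate, the remaining probability must go to $q$.

\emph{Part (a).} Let $p$ be the given boundary point. Its tangent hyperplane supports $S$ and has a positive normal, so $p$ is maximal. By the implicit function theorem, for small $\varepsilon>0$ there is a boundary point $q$ with $q_j=p_j+\varepsilon$ for all $j\geq2$. Maximality of $p$ gives $q_1<p_1$. The observation and Theorem~\ref{thm:criterion} apply.

\emph{Part (b).} Let $p,q\in\Sbar$ differ in every coordinate. If $S=S'\times S''$, write $p=(p',p'')$ and $q=(q',q'')$. The hybrids $(p',q'')$ and $(q',p'')$ lie in $\Sbar$, and a coin toss between them is a second balanced lottery. If any two bundles have a common upper bound in $S$, approximate $p$ and $q$ by bundles and take a limit point of their upper bounds. This gives a point of $\Sbar$ above both $p$ and $q$. Every hybrid is then attainable, and the uniform lottery over hybrids is balanced. So in both cases there is no upper fork. The same arguments, applied to $-S$, exclude a lower fork.

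\emph{Part (c).} Two maximal points that differ in every coordinate are incomparable. When $n=3$, one of them is therefore higher in exactly one coordinate, and by the observation they form an upper fork. Conversely, by Theorem~\ref{thm:criterion}, a domain with an upper fork has two maximal points that differ in every coordinate. Minimal points are treated by reflection.
\end{proof}

\subsection*{Proof of Proposition~\ref{prop:axiom}}

\begin{proof}
Under an additive representation, the effect on utility of making both changes is the sum of their separate effects, so the condition is necessary.

For sufficiency, take $U$ from Lemma~\ref{lem:glue} and $V$ from Fact~1. Let $R,R'\subseteq S$ be boxes, let $v\in V(R)\cap V(R')$, and choose $x\in R$ and $y\in R'$ with $V(x)=V(y)=v$. For small $|s|$, define
\[
f(s)=\psi_{R'}\bigl(\psi_R^{-1}(U(x)+s)\bigr)-U(y).
\]
This function is continuous and strictly increasing, with $f(0)=0$. A bundle in $R$ at which $U$ equals $U(x)+s$ is indifferent to a bundle in $R'$ at which $U$ equals $U(y)+r$ if and only if $r=f(s)$.

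For small $|s|$ and $|s'|$, change the first coordinates of $x$ and $y$ so that $u_1$ changes by $s$ and by $f(s)$. Separately, change their second coordinates so that $u_2$ changes by $s'$ and by $f(s')$. Each change preserves indifference. By the Reidemeister condition, so do the two changes together, which means that $f(s+s')=f(s)+f(s')$. A continuous solution of this equation is linear near zero, so $\psi_R$ and $\psi_{R'}$ are affinely related near $v$.

By Fact~2, they are affinely related on the whole interval $V(R)\cap V(R')$. Fact~3 then gives a strictly increasing function $\Psi$ on $V(S)$ that is affinely related to every $\psi_R$. The functions $U$ and $\Psi\circ V$ are affinely related on each box, and by Fact~2 on all of $S$. Hence $U$ represents the preference.
\end{proof}

\end{document}
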